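\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\paragraph}[1]{\par\addvspace{4pt}\noindent\textbf{#1}\enspace\ignorespaces}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\title[Equiangular lines in dimensions 18--20]{A short proof of the equiangular line maxima in dimensions 18--20}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a new proof of the theorem of Djaljapayan, Liao and Yu that the largest real equiangular line systems in dimensions 18, 19 and 20 have 57, 72 and 90 lines. Starting from Niemeier's classification and published bounds in dimensions at most seventeen, it needs no computer calculation. We place the lines in a Niemeier lattice with a suitably chosen vector of norm six. A trace inequality for the roots pairing to one with that vector leaves fourteen configurations for the three dimensions together. These are excluded by elementary counting.
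\end{abstract}
\maketitle

\section{Introduction}
Lines through the origin of $\R^d$ are called equiangular when all pairs of them meet at one and the same angle. Let $N(d)$ be the largest number of such lines, and let $M(d)$ be the largest number when the angle is $\arccos(1/5)$. We reprove the following theorem of Djaljapayan, Liao and Yu~\cite{DLY}.

\begin{theorem}[Main result]\label{thm:main}
We have
\[
N(18)=57,\qquad N(19)=72,\qquad N(20)=90.
\]
Moreover, any $57$ equiangular lines in $\R^{18}$ span $\R^{18}$, and their angle is $\arccos(1/5)$.
\end{theorem}

Sections~\ref{sec:18}, \ref{sec:19} and~\ref{sec:20} establish the three upper bounds in turn. The matching constructions are due to Greaves, Syatriadi and Yatsyna~\cite{GSY2} in dimension eighteen, and to Asche and Taylor~\cite[pp.~123--124]{Taylor} in the other two.

Before 2026 the best upper bounds were $59$, $74$ and $94$ \cite{GS,GSY1}. In dimensions eighteen and nineteen, the proof in~\cite{DLY} first excludes unit vectors from a dual lattice by examining several thousand root systems. In all three dimensions it enumerates sections of Niemeier lattices by computer. Greaves, Phan and Zhu~\cite{GPZ} obtained $N(19)=72$ independently, by eliminating $1704$ computer-generated characteristic polynomials. They also announce a proof of $N(20)=90$ through odd unimodular lattices.

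We keep the embedding of Degtyarev~\cite{Deg} and~\cite{DLY}, in which the lines lie perpendicular to a vector $w$ of norm six in a Niemeier lattice. Two changes remove the enumerations and the step about dual unit vectors. First, we spend the spare dimensions on roots that pair to two with $w$. In dimension eighteen this makes $w$ a sum of three orthogonal roots, a variant of the switching root of~\cite{CKMY}. Second, a root that pairs to one with $w$ is perpendicular to none of the lines. The number of such roots grows with the Coxeter number, and a trace inequality allows only a few of them. Ten configurations remain in dimension eighteen, and four more arise in the other dimensions.

Several tools for these configurations are adapted from~\cite{DLY} and proved again here. They are Lemma~\ref{lem:extension}, the support bounds~\eqref{eq:t}, the counts in Lemma~\ref{lem:cells}(i),(ii), the use of common transversals of two matchings, the reduction of normal vectors modulo two, and the outline of the Leech case.

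Besides standard facts about Niemeier lattices and Golay codes~\cite{CS}, we use the results of Lemmens and Seidel~\cite{LS} quoted below, the relative bound $M(k)\le24k/(25-k)$, and the values
\begin{equation}\label{eq:known}
M(8)=10,\quad M(9)=12,\quad N(14)=28,\quad N(16)=40,\quad N(17)=48
\end{equation}
from \cite{GKMS,LY,GSY1,GSY2}. The published proofs of~\eqref{eq:known} are computer-assisted. Everything that follows can be checked by hand.

\subsection{Angle reduction and short vectors}\label{sec:angle}
Let $18\le d\le20$. More than $2d$ equiangular lines in $\R^d$ have cosine $1/q$ with $q$ odd, and cosine $1/3$ allows at most $2d-2$ lines \cite[Theorems~3.4 and~4.5]{LS}. For $q\ge7$ the relative bound $d(q^2-1)/(q^2-d)$ is less than $34$. Thus $57$ or more lines have cosine $1/5$, and they do not fit in $\R^{17}$. This proves the last assertion of Theorem~\ref{thm:main}.

From now on suppose that $V=\R^d$ contains $n$ equiangular lines, where
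\[
(d,n)=(18,58),\quad(19,73)\quad\text{or}\quad(20,91).
\]
Call these lines \emph{selected}. Represent them by a set $X$ of $n$ vectors of norm $y^2=(y,y)=5/2$, with pairings $\pm1/2$. The operator $F=\sum_{y\in X}yy^{\mathsf T}$ has $\tr F=5n/2$ and $\tr F^2=n(n+24)/4$.

We treat the dimensions in increasing order, so $N(d-1)$ is known. Hence a nonzero linear form on $V$ is nonzero on at least $t$ selected lines, where
\begin{equation}\label{eq:t}
t=10,\ 16,\ 19\qquad\text{for}\qquad d=18,\ 19,\ 20 .
\end{equation}
Likewise a linear map of rank two is nonzero on at least $18$ selected lines if $d=18$, and on at least $25$ if $d=19$.

A vector $p$ in a Euclidean space containing $V$ is \emph{integral} if $(p,X)\subseteq\Z$, and \emph{half-integral} if $(p,X)\subseteq\frac12+\Z$. Subtracting a vector perpendicular to $V$ preserves both properties.

\begin{lemma}\label{lem:integral}
An integral vector of norm less than $2t/(t+4)$ is perpendicular to $V$. This applies to norms at most $4/3$, and to norms at most $3/2$ when $d=20$.
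\end{lemma}
\begin{proof}
Otherwise there are $t$ selected lines with representatives satisfying $(p,y)\ge1$. Their sum has norm at most $t(t+4)/2$, so $t^2\le p^2\,t(t+4)/2$.
\end{proof}

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $z_1,\dots,z_q$ be half-integral, with repetitions allowed. Put $T_1=\sum_iz_i^2$ and $T_2=\sum_{i,j}(z_i,z_j)^2$. If $10T_1\le(d-1)q$, then
\begin{equation}\label{eq:trace}
(dq-10T_1)^2\le\kappa\,(dT_2-T_1^2),
\end{equation}
where $\kappa=4d(n+24)/n-100$ equals $52/29$, $72/73$, $100/91$ for $d=18,19,20$.
\end{lemma}
\begin{proof}
Let $Y=\sum z_iz_i^{\mathsf T}$ and let $\pi$ be the projection onto $V$. Then $\tr FY\ge nq/4$ and $\tr\pi Y\le T_1$. For $0\le s\le10/T_1$ put $\gamma=ns/4$ and $\mu=(5n/2-\gamma T_1)/d\ge0$. Expanding $\tr(F-\mu\pi-\gamma Y)^2\ge0$ and multiplying by $16d/n^2$ gives
\[
\kappa-2s(dq-10T_1)+s^2(dT_2-T_1^2)\ge0 .
\]
Take $s=\kappa/(dq-10T_1)$, which is less than $2/q$ and hence admissible.
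\end{proof}

\begin{lemma}\label{lem:half}
None of the following families of half-integral vectors exists.
\begin{enumerate}
\item[(a)] One vector of norm at most $7/6$, or of norm at most $4/3$ if $d\ge19$.
\item[(b)] Three mutually orthogonal pairs of vectors of norm $3/2$, with pairing $\pm1/2$ in each pair. If $d\ge19$, even three mutually orthogonal vectors of norm $3/2$.
\item[(c)] Three vectors of norm $3/2$ with pairings $\pm1/2$, and a vector of norm $5/4$ orthogonal to them.
\end{enumerate}
\end{lemma}
\begin{proof}
For one short vector, \eqref{eq:trace} reads $(d/z^2-10)^2\le\kappa(d-1)$. This proves (a), and hence (c), for $d\ge19$. The data $(q,T_1,T_2)=(3,\frac92,\frac{27}4)$ violate~\eqref{eq:trace} for $d\ge19$, which proves (b) there. For (c) with $d=18$, count the last vector three times. The data $(6,\frac{33}4,\frac{357}{16})$ violate~\eqref{eq:trace}.

For (a) and (b) with $d=18$ we add an auxiliary function in the manner of Smyth~\cite{Smyth}. The eigenvalues $\theta_1\ge\dots\ge\theta_{18}$ of $F-8I$ on $V$ satisfy $\sum\theta_i=1$ and $\sum\theta_i^2=21$. They are the roots of a monic integer polynomial, as observed in~\cite{GY}. Indeed, the Gram matrix of $X$ is $2I-A+\frac12\mathbf1\mathbf1^{\mathsf T}$ for an adjacency matrix $A$. All the numbers $\mathbf1^{\mathsf T}A^k\mathbf1$ are even because $n$ is even, so the matrix determinant lemma gives an integral characteristic polynomial.

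The product of the nonzero $|\theta_i|$ is therefore at least one. Put $g(\theta)=\theta^2-\frac12\log|\theta|$ and $g(0)=0$, so that $\sum g(\theta_i)\le21$. For $\theta\ne0$, the tangents to the logarithm at $1$ and $2$ give $g(\theta)\ge\theta^2-|\theta|/2+1/2$ and $g(\theta)\ge\theta^2-|\theta|/4+0.15$. Hence for all real $\theta$
\[
g(\theta)\ge-0.9\,\theta,\qquad g(\theta)\ge1.5\,\theta-0.5,\qquad g(\theta)\ge3.9\,\theta-4.16 .
\]
In case (a), $z^{\mathsf T}Fz\ge58/4$ gives $\theta_1\ge31/7$. Then $\sum g(\theta_i)\ge\theta_1^2-\theta_1/4+0.9(\theta_1-1)>21$.

In case (b), $Y$ has nonzero eigenvalues $2,2,2,1,1,1$ and $\tr FY\ge87$. With $S=\theta_1+\theta_2+\theta_3$ and $S'=\theta_4+\theta_5+\theta_6$, von Neumann's trace inequality gives $2S+S'\ge15$. Then
\[
\sum g(\theta_i)\ge3.9S-12.48+1.5S'-1.5-0.9(1-S-S')=2.4(2S+S')-14.88>21 .\qedhere
\]
\end{proof}

\subsection{Even unimodular hosts}
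\begin{lemma}\label{lem:extension}
Let $P_0$ be an even unimodular lattice. Every even lattice $E\subset P_0\otimes\Q$ lies in an even unimodular lattice spanning $P_0\otimes\Q$.
\end{lemma}
\begin{proof}
Put $K=(P_0+E)^*=\{u\in P_0:(u,E)\subseteq\Z\}$. The lattice $K+E$ is even. A vector in its dual lies in $K^*$, so it is $u+e$ with $u\in P_0$ and $e\in E$. Then $u$ pairs integrally with $E$, that is, $u\in K$.
\end{proof}

A \emph{host} is a positive definite even unimodular lattice $P$ of rank $24$, together with an embedding $V\subset P\otimes\R$ and a vector $w\perp V$ of norm six, such that $w/2\pm y\in P$ for all $y\in X$. A \emph{root} is a lattice vector of norm two. Put
\[
\Sigma=\{r\in P:r^2=2,\ (r,w)=2\}.
\]
The host is \emph{split} if $w=r_1+r_2+r_3$ for mutually orthogonal roots $r_i$. This holds as soon as $\Sigma$ contains two orthogonal roots.

\begin{lemma}\label{lem:host}
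A host exists. It can be chosen split if $d=18$, and with $\Sigma\ne\varnothing$ if $d=19$. In every host, $\Sigma\perp V$ and $|(r,w)|\le2$ for all roots $r$.
\end{lemma}
\begin{proof}
In a space of dimension $21-d$ perpendicular to $V$, choose $w$ together with $r_1,r_2,r_3$ if $d=18$, and together with one vector $r$ of norm two with $(r,w)=2$ if $d=19$. These vectors and the $w/2\pm y$ generate an even lattice of rank $21$. A positive definite rational form in at least four variables represents every positive rational number~\cite{Cassels}. So an orthogonal basis can be embedded in $E_8^3\otimes\Q$ one vector at a time, and Lemma~\ref{lem:extension} gives the host.

A vector $p\in P$ is integral or half-integral according as $(p,w)$ is even or odd. If $r\in\Sigma$, then $r-w/3$ has norm $4/3$, and Lemma~\ref{lem:integral} applies. If $(r,w)=3$, then $r-w/2$ contradicts Lemma~\ref{lem:half}(a). Larger pairings violate Cauchy's inequality.
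\end{proof}

By Niemeier's classification \cite[Chapters~16 and~18]{CS}, $P$ is determined by its root system, and we name it accordingly. Except for the Leech lattice, this system has rank $24$ and all its components have the same Coxeter number $h$. Summing over all roots gives $\sum_\alpha(\alpha,u)\alpha=2hu$.

For a root $r$ there are $2h-4$ roots $\alpha$ with $(\alpha,r)=1$. The vectors $\alpha-r/2$ have norm $3/2$ and form $h-2$ opposite pairs, with pairings $\pm1/2$ between different pairs. We call them the \emph{satellites} of $r$. If $w$ projects to $r$ on the component of $r$, they are half-integral.

\subsection{Cells and normals}
Fix a host. Let $\cF$ consist of the vectors $y=x-w/2$ with $x\in P$ and $x^2=4$ that are perpendicular to $w$ and $\Sigma$. Then $\pm X\subseteq\cF$, and all pairings in $\cF$ lie in $\frac12+\Z$.

Suppose $P$ has roots. No such $x$ lies in the root lattice. Otherwise it would be a sum of two orthogonal roots, one of which lies in $\Sigma$ and pairs with $x$ to two instead of one. So $x$ is a shortest vector in the class of a glue word of norm four.

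The lines of $\cF$ arising from one glue word form a \emph{cell}. In all the cases below, their vectors are the sums of a fixed \emph{residual} and of independent choices from mutually orthogonal \emph{factors}. Up to sign, the factors are the following.
\begin{itemize}
\item The set $[m,k]$ of centered indicator vectors of the $k$-subsets of an $m$-set. We write $[m]=[m,1]$ and call its elements \emph{symbols}.
\item The set $O_m=\{\pm e_1,\dots,\pm e_m\}$, and the set $S_m$ of half-spin weights of $D_m$. Note that $[4,2]\cong O_3$ and $S_4\cong O_4$.
\end{itemize}

A \emph{normal} is a vector perpendicular to $V$, $w$ and $\Sigma$, regarded as a linear form. Its values on any factor sum to zero. The \emph{corank} of a cell is the dimension of the space of forms induced on its span by the normals. If this span has dimension $k$ and the corank is $\rho$, the cell has at most $M(k-\rho)$ selected lines.

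\begin{lemma}\label{lem:cells}
The selected lines of a cell satisfy the following.
\begin{enumerate}
\item[(i)] Two of them never differ only in a factor $[m]$. Those that differ only in a factor $[m,2]$ use disjoint pairs.
\item[(ii)] Let the cell be $Y\times O_m$, where $Y=-Y$ has norm $3/2$. Write its selected vectors as $s+e_i$, and call those with a given $i$ a \emph{bundle}. A bundle has at most four members, and different bundles use different axes $\pm s$. Any $j$ bundles using at most $k$ axes have at most $(2k+4j)/3$ members.
\item[(iii)] A cell $[2]O_4O_4$ of corank $\rho$ has at most $10-\rho$ selected lines. A cell $[2]O_3O_3$ has at most $8,6,5$ for $\rho=0,1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Vectors that differ by a root have pairing $3/2$.

(ii) The vectors $s$ have pairings $\pm1/2$ between bundles and at most $-1/2$ within a bundle. So a bundle has at most four members, and only two if it contains opposite vectors $s$. If $p$ bundles do so, the total is at most $k+p$ and at most $4j-2p$.

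(iii) Write the selected vectors as $g+z$, with $g\in[2]$ fixed and $z=\pm e_i\pm e_j'$. The $z$ have norm two and pairings $0,-1$. By Perron--Frobenius, each connected component of their nonorthogonality graph has at most one linear relation, and its coefficients are positive. Three vectors $z$ cannot sum to zero, so a component with a relation has rank at least three. There are thus at most two such components, and the vectors $g+z$ satisfy at most one relation. In $[2]O_3O_3$ a relation forces them to span all seven dimensions.
\end{proof}

\section{Dimension eighteen}\label{sec:18}
\subsection{Statement and split hosts}
\begin{theorem}\label{thm:18}
$N(18)=57$.
\end{theorem}
We classify the split hosts for all three values of $d$, since the list will be used again.

\begin{proposition}\label{prop:split}
Every split host appears in Table~\ref{tab:split}. Row 2 occurs only if $d=18$.
\end{proposition}

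\begin{table}[ht]
\centering\small
\caption{Split hosts. The fourth column gives the dimension of $\Sigma^\perp$.}\label{tab:split}
\begin{tabular}{rllcll}\toprule
&$P$&Components of $r_1,r_2,r_3$&Dim.&Cells&Bound on $n$\\\midrule
1&$A_1^{24}$&three different&21&$21\times[2]^5$&$21\cdot5$\\
2&$A_2^{12}$&three different&21&$12\times[3]^3$&$12\cdot9$\\
3&$A_3^8$&two in $A_3$, one in $A_3$&20&$4\times[4]^3$, $3\times[2]O_3O_3$&$4\cdot16+3\cdot8$\\
4&$A_5^4D_4$&all in $A_5$&19&$[6]^3$, $3\times[6,3]O_4$&$36+3\cdot12$\\
5&$A_5^4D_4$&two in $D_4$, one in $A_5$&19&$[6,3]O_3$, $2\times[6][6,2]$, $[4][6]^2$&$10+2\cdot15+24$\\
6&$D_4^6$&two in $D_4$, one in $D_4$&19&$6\times[2]O_4O_4$&$6\cdot10$\\
7&$A_9^2D_6$&all in $D_6$&18&$[10][10,2]$, $[10,5]$&$45+12$\\
8&$D_6^4$&all in $D_6$&18&$3\times S_6O_6$&$3\cdot18$\\
9&$A_7^2D_5^2$&two in $D_5$, one in $D_5$&18&$[4][8]^2$, $2\times[2][8,4]$&$32+2\cdot10$\\
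10&$A_7^2D_5^2$&two in $D_5$, one in $A_7$&18&$[6][8,2]$, $[8]S_5$, $[6,3]O_5$&$24+16+13$\\\bottomrule
\end{tabular}
\end{table}

\begin{proof}
If the $r_i$ lie in different components, apply Lemma~\ref{lem:half}(b) to their satellites. It gives $h\le3$, and $h=2$ when $d\ge19$. Otherwise let $R$ be a component containing $j\ge2$ of them, among them $r_1,r_2$. Let $w_R$ be the sum of these $j$ roots.

If $R=A_m$, the roots of $\Sigma$ in $R$ span $A_{2j-1}$. When $m>2j-1$, projecting an adjacent root off this span gives a half-integral vector of norm $1+1/(2j)$. For $j=3$ this contradicts Lemma~\ref{lem:half}(a). For $j=2$ we have $h\ge5$, and three satellites of $r_3$ complete the family in Lemma~\ref{lem:half}(c). So $R$ is $A_3$ or $A_5$.

If $R=D_m$, Lemma~\ref{lem:host} leaves $w_R=2e_1$ or $w_R=e_1+\dots+e_{2j}$, up to signed permutations. In the first case $R$ and $r_3$ are perpendicular to $V$, so $m\le5$. In the second case $m=2j$, since otherwise $e_m$ would be half-integral.

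If $R$ has type $E$, we may take $r_1,r_2=e_1\pm e_2$ in a standard subsystem $D_5\subset E_6$. Each root $\alpha=e_1\pm e_k$ of $D_5$ is orthogonal to $r_3$, or else $\alpha$ or $\alpha+r_3$ would pair to three with $w$. Thus $D_5$ is perpendicular to $V$ and to $r_3$. The other roots of $E_6$ have norm $3/4$ after projection off $D_5$, so $E_6\perp V$ by Lemmas~\ref{lem:integral} and~\ref{lem:half}. Together with $r_3$ this gives $\dim V^\perp\ge7$, which is impossible.

The cells are read from the glue codes in \cite[Table~16.1]{CS}. On $R$, the vector $x$ equals $w_R/2$. On a component containing a single $r_i$, its class is nonzero, and $(x,r_i)=1$ turns $[m,k]$, $O_m$, $S_m$ into $[m-2,k-1]$, $[2]$, $S_{m-2}$. The relevant words of norm four are as follows.
\begin{itemize}
\item Rows 1 and 2 use the octads and the hexads through three given points.
\item In row 3 the coordinates form $AG(3,2)$. Each plane supports a word with entries $2$. Each plane and each point outside it give one pair of opposite words with entries $\pm1$ on the plane and $2$ at the point.
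\item Rows 4 and 5 use the shapes $(3,\pm1,\pm1,\pm1)$, $(3,3,0,0)$ and $(\pm1,\pm1,\pm2,0)$ on $A_5^4$. Each arrangement occurs once up to negation. The $D_4$ entry is zero for the first shape. For the others it is the nonzero class that records the partition into odd and even positions.
\item Row 6 uses one hexacode word for each pair of the four remaining components. All three nonzero classes occur on the component of $r_3$.
\item Up to symmetry, row 7 uses $(5,0;1)$ and $\pm(1,2;1)$, and row 8 uses three permutations of $(1,0,2,3)$. Rows 9 and 10 use words among $\pm(1,7;2,1)$, $\pm(2,2;2,0)$, $(4,0;2,2)$ and $(0,4;2,2)$.
\end{itemize}
The last column follows from Lemma~\ref{lem:cells} and~\eqref{eq:known}, except for row 1, which is treated in Section~\ref{sec:binary}.
\end{proof}

Rows 7--10 already give $n\le57$. The $57$-line systems of \cite{LMTY} and \cite{MSY} have the cell types of rows 7 and 4. In rows 1--6 we must use the normals.

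\subsection{Three hosts with one normal}\label{sec:one}
Let $d=18$ and let $f\ne0$ be a normal in row 4, 5 or 6.

\paragraph{Row 6.} If $f$ is nonzero on one of the four remaining components, then three cells have positive corank and $n\le57$. Otherwise $f$ is nonzero on a factor $[2]$, and a cell with that factor has no selected line.

\paragraph{Row 5.} Let $A,B,C$ be the remaining $A_5$ components. The complement of $r_3$ in its component is the sum of a line $\R\psi$ and the span $D$ of an $A_3$. The cells are
\[
[6,3]_A(O_3)_D,\qquad[6]_A[6,2]_B,\qquad[6]_A[6,2]_C,\qquad[4]_D[6]_B[6]_C ,
\]
with $m_1,\dots,m_4$ selected lines. The residuals of the last three are nonzero multiples of $\psi$. Let $a,b,c,\delta$ be the restrictions of $f$ to $A,B,C,D$. Since $M(7)\le9$, we have $m_1\le9$ unless $a=\delta=0$.

If $b\ne0$, then $m_2\le13$. Indeed, the six symbols of $A$ give edge-disjoint matchings of $K_6$, on each of which $b_j+b_k$ is constant. If $m_2\ge14$, two are perfect. They form a hexagon on which $b$ alternates in sign. Each of the six edges joining equal signs then needs a symbol of its own, and only four symbols remain.

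If $b\ne0$, then also $m_4\le21$. The four symbols of $D$ give edge-disjoint matchings of $K_{6,6}$, on each of which $b_j+c_k$ is constant. If $m_4\ge22$, two are perfect, and their constant is zero. The zero-sum pairs then form at least two blocks $K_{s,s}$, and the least $s$ is $2$ or $3$. If all four constants vanish, the smallest block loses $4s-s^2\ge3$ lines. A matching with nonzero constant avoids the largest or the smallest value of $b$, so it loses at least $s$ lines. Then $s=2$ and the other three matchings are perfect, which is impossible in $K_{2,2}$.

If $b,c\ne0$, we obtain $n\le10+13+13+21=57$. If $b\ne0=c$, then $m_4\le4\cdot5$, so $n\le10+13+15+20=58$. Equality forces $a=\delta=0$, then $f(\psi)=0$, and then five zero values of $b$, contrary to $b\ne0$.

Finally let $b=c=0$. If $\delta\ne0$, then $m_4\le18$ and $n\le9+30+18$. If $\delta=0\ne f(\psi)$, then $m_4=0$. Otherwise $a\ne0$ has at most four zero values, and $n\le9+12+12+24$.

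\paragraph{Row 4.} Write $f=(a,b,c,\delta)$ on $A_5^3D_4$. We first study the cell $[6,3]O_4$ on which $f$ restricts to $(a,\delta)$. The triples of a bundle pairwise share at most one point, and $a$ has the same sum on all of them. Call this sum the value of the bundle.

Three triples of a bundle can be labeled $12'3'$, $1'23'$, $1'2'3$, and a fourth can only be $123$. Up to complement, these are the four transversals of the perfect matching $11',22',33'$. The differences $a_i-a_{i'}$ have a common value $\epsilon$. The first three triples have value $-\epsilon/2$, and $123$ has value $3\epsilon/2$. Any two perfect matchings have a common transversal, so two bundles cannot both have four members.

Call $a\ne0$ \emph{balanced} if it is proportional to a permutation of $(1,1,1,-1,-1,-1)$. Then no triple has value zero, so no axis is used twice. The cell has at most ten selected lines, and none if $\delta=0$. We claim that for every other $a\ne0$ it has at most nine.

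Suppose that a bundle with at least three members has $\epsilon=0$. Then $a=(x,x,y,y,z,z)$. Let $j=1,2,3,4$ be the number of bundles of value zero.
\begin{itemize}
\item If $x,y,z$ are distinct, four axes have value zero, so these bundles have at most $4,5,6,8$ members. Every other bundle has at most one member, except that two of them may have two when $x,y,z$ form a progression. They contribute at most $5,4,2,0$.
\item If $y=z$, six axes have value zero, and the corresponding bounds are $5,6,8,9$ and $3,2,1,0$.
\end{itemize}

Otherwise ten lines require two bundles of size three, say with $0<|\epsilon|\le|\epsilon'|$. If $|\epsilon|=|\epsilon'|$, a common transversal of their matchings is omitted by one bundle, and by its value it is omitted by both. It is therefore unique, the two matchings form a hexagon, and $a$ is balanced. If $|\epsilon|<|\epsilon'|$, the matchings again form a hexagon, and the differences around it sum to zero. This forces $|\epsilon'|=3|\epsilon|$ and makes $a$ proportional to a permutation of $(\pm1,\pm3,\pm5)$. The ten axes then have absolute values $1,1,1,3,3,3,5,5,7,9$, so four bundles have at most nine members. This proves the claim.

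Now let $s$ of $a,b,c$ be nonzero. For $s=1,2,3$ the cell $[6]^3$ has at most $4\cdot6$, $5^2+1$, $N(14)$ selected lines, that is, $24,26,28$. If $\delta=0$, then $n\le24+9+24$, $26+18+12$ or $28+27$.

If $\delta\ne0$, each cell $[6,3]O_4$ has at most ten selected lines, since for $a=0$ only three bundles can occur. For $s\ge1$, the equality $n=58$ then makes $a,b,c$ all balanced. In that case the selected lines of $[6]^3$ lie in two blocks $[3]^3$ and number at most $18$.

There remains $s=0$. The three factors $O_4$ together form a scaled root system $D_4$, and the bundles that occur correspond to axes in $\delta^\perp$. Either there are at most four such axes, or they form an $A_3$ with two axes in each factor. Hence $n\le36+\max(4\cdot4,\,3\cdot7)=57$.

\subsection{The type \texorpdfstring{$A_3^8$}{A3 (eight copies)}}\label{sec:A3}
In row 3 the six remaining components are the edges of the complete graph on $\{0,1,2,3\}$. Each vertex $u$ carries a cell $[4]^3$ on its three edges, with $m_u$ selected lines. Each pair of opposite edges carries a \emph{diagonal} cell $[2]O_3O_3$. The vertex cells have a common residual $\psi$ of norm $1/4$, and the diagonal cells have a common factor $[2]=\{\pm g\}$. As pairings in $\cF$ lie in $\frac12+\Z$, the factors $[4]$ at the two ends of an edge are negatives of each other.

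The \emph{support} of a normal $f$ is the set of edges on which it is nonzero. An edge is \emph{null} if it lies in no support. We have the following bounds.
\begin{enumerate}
\item[(V1)] If the cell at $u$ has corank one or two, then $m_u\le12$ or $m_u\le10$.
\item[(V2)] If the support of $f$ has exactly two edges at $u$, then $m_u\le10$. If it has exactly one and $f(\psi)=0$, then $m_u\le8$.
\item[(V3)] If the support of $f$ contains $uv$ and no adjacent edge, then $m_u+m_v\le16$.
\item[(V4)] If the cell at $u$ has corank two and a null edge, then $m_u\le9$. This improves to $8$ if it has two null edges, and to $7$ if all normals vanish on $\psi$.
\end{enumerate}

The first is~\eqref{eq:known}. For the others, Lemma~\ref{lem:cells}(i) bounds $m_u$ by the number of pairs of symbols, on two edges, whose values add to $-f(\psi)$. If one function is zero, this is four times the size of a level set of the other. In (V3) the two level sets are disjoint or have size at most two. If neither function is zero, the number is at most $10$. It exceeds $7$ only if both are two-valued, and it exceeds $9$ only if both values are matched. In (V4) take the values in $\R^2$, using two normals. A two-valued function with sum zero has nonzero collinear values. So two matches, or one match when $\psi$ is annihilated, would give corank one.

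\begin{lemma}\label{lem:A3}
If a normal has nonempty support, then $\sum m_u\le48$. If there is a nonzero normal, then $n\le72$.
\end{lemma}
\begin{proof}
By (V1) we may assume that $f$ vanishes on a vertex cell. Then $f(\psi)=0$ and the support has one, two or three edges of a triangle. Now (V2) gives $48$, $42$ or $46$. A nonzero normal with empty support leaves no selected line in the vertex cells, or else it is a multiple of $g$ and leaves none in the diagonal cells.
\end{proof}

Now let $d=18$, so that the normals form a plane. By the lemma and its proof, every nonzero normal has nonempty support.

\paragraph{A support with one edge.} Let $f$ have support $\{23\}$. Then $f(\psi)=0$, since otherwise $m_0=m_1=0$. At least two symbols on $23$ are unused at the vertices $2$ and $3$. Their difference is a root that is nonorthogonal to at most eight selected lines, hence to none by~\eqref{eq:t}. So the diagonal cell on $23$ has a single bundle, and
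\[
n\le(16+16+8+8)+(4+8+8)=68 .
\]

Let $f'$ be an independent normal. Suppose its support contains an edge other than $01$ and $23$, say $02$. The diagonal cell on $02$ loses two lines from this bound. If the support contains $12$, the cells at $0$ and $1$ lose four each, and the diagonal cell on $12$ loses two. If it does not, then $m_2\le2\cdot3$, and eight further lines are lost. They are four each at $0$ and $1$ if $f'$ is nonzero on the cell at $1$. Otherwise (V2) gives eight at $0$, or six at $0$ and two in the diagonal cell on $03$. In each case $n\le56$.

If instead the support lies in $\{01,23\}$ and contains $01$, then (V3) gives $n\le52$. Finally, if all nonzero normals have support $\{23\}$, three symbols there are unused. Their differences are perpendicular to $V$ as before, so the diagonal cell on $23$ has no selected line. Thus $n\le40+16$.

\paragraph{A vertex cell of corank less than two.} Every nonzero normal now has at least two edges in its support, so the diagonal cells contribute at most $20$. Let $f\ne0$ vanish on the cell at $0$. If all normals do so, the other three vertex cells have corank two, and (V4) gives $n\le16+21+20$.

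Otherwise $m_0\le12$. Let $\sigma$ edges at $0$ be non-null. If $\sigma=0$, then $m_0=0$ and $n\le50$. If $\sigma\ge1$ and the support of $f$ has two edges, then $n\le12+26+19$.

Suppose the support is the whole triangle. Add to $m_i$ the number of selected lines in the diagonal cell on $0i$. This sum is at most $10+6$, and at most $10+5$ if $0i$ is non-null. If some normal is nonzero on $\psi$, then (V4) gives $9+6$ when $0i$ is null, so $n\le12+45$. If none is, then $m_0\le8,10,12$ for $\sigma=1,2,3$, and $n\le m_0+48-\sigma\le57$.

\paragraph{All vertex cells of corank two.} If one diagonal cell has corank zero, (V4) gives $n\le36+20$. If more do, it gives $n\le32+24$. Otherwise $n\le40+18$, and equality must hold. Then $m_u=10$ for all $u$, no edge is null, and every diagonal cell has corank one.

Project onto the plane of normals. Each pair of opposite edges projects onto a line. These three lines are distinct, since otherwise (V3) would apply to some normal and give $m_u+m_v\le16$. So the value of a selected line on one edge determines its values on the other two. Then $m_u=10$ forces level sets of sizes three and one on every edge, with the large sets matched and the small sets matched.

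Let $d_{uv}\ne0$ be the value on the small set minus the value on the large set, for the edge $uv$ in the cell at $u$. Then $d_{vu}=-d_{uv}$ and $\sum_vd_{uv}=0$. Put $p=d_{01}$ and $q=d_{02}$. Since opposite edges give parallel vectors, the equation at $1$ gives $d_{12}=p+q$, and the equation at $2$ gives $d_{21}=p+q$. This contradiction excludes row 3.

\subsection{Normals of square norm}
\begin{lemma}\label{lem:square}
Let $d=18$. In rows 1 and 2, no nonzero normal in $P\otimes\Q$ has norm equal to a rational square.
\end{lemma}
\begin{proof}
Scale such a normal $p$ to norm four. The vectors $r_i$, $w/2\pm y$ and $(r_1+r_2+p)/2$ generate an even lattice. Lemma~\ref{lem:extension} gives a split host in which $r_1$ and $r_2$ lie in one component. It belongs to rows 3--10, which have been excluded.
\end{proof}

\subsection{The type \texorpdfstring{$A_2^{12}$}{A2 (twelve copies)}}\label{sec:ternary}
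In row 2 we have $d=18$, and the normals form a space of dimension three. The nine remaining components are the points of $AG(2,3)$, and the cells correspond to its lines. Let $z_i$ be a satellite of $r_i$. The residuals have the form $(\pm z_1\pm z_2\pm z_3)/3$.

Since pairings in $\cF$ lie in $\frac12+\Z$, two cells have the same residual up to sign exactly when they are parallel. Orient the four residuals so that they sum to zero. For the same reason, all cells through a point then use the same factor $[3]$ there. The support of a normal is now a set of points.

\begin{lemma}\label{lem:latin}
A cell of corank $0,1,2,3$ has at most $9,7,6,4$ selected lines. If it has corank two and six selected lines, each normal has the same multiset of values at its three points, and this also holds for vector-valued normals.

If the support of a normal $f$ meets a cell in exactly two points, the cell has at most five selected lines. If it meets the cell in exactly one point, there are at most six, and at most three when $f$ vanishes on the residual.
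\end{lemma}
\begin{proof}
In a linear relation among the selected vectors of the cell, the coefficients belonging to any one symbol sum to zero. If only two symbols of some factor occurred, the other factors would join the vectors into a single alternating cycle. The coefficients at each of the two symbols would then have constant sign, which is impossible. So all symbols occur at least twice, and any five vectors are independent. With $M(6)\le7$ and $M(5)\le6$ this gives the first bounds.

Six dependent vectors can therefore be labeled $(i,i,i)$ and $(i,i+1,i+2)$, with $i\in\Z/3$. Solving these six equations shows that the three value functions are cyclic shifts of each other. The last assertions follow from Lemma~\ref{lem:cells}(i).
\end{proof}

\subsubsection{A normal root}
Suppose a root $\alpha$ at a point $O$ is a normal, and take $O$ as origin. At most one symbol at $O$ is used, so each of the four \emph{central} cells has at most three selected lines. By~\eqref{eq:t} they have either none or at least ten in total.

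In the first case take a nonzero normal $f$ vanishing at $O$, with support $J$. Suppose $|J|\le1$. Either $f$ is nonzero on two residuals, and two of the eight noncentral cells have no selected line, or $n\le5\cdot9+3\cdot3$. If $|J|\ge2$, at most three noncentral cells miss $J$. According as none, one or more do so, we have $n\le8\cdot7$, $n\le9+7+6\cdot6$ or $n\le3\cdot9+5\cdot6$.

In the second case, Lemma~\ref{lem:square} shows that no root at another point is a normal. So $V$ projects onto the plane at each point $Q\ne O$, and the cells through $Q$ have at least $18$ selected lines.

We claim that a normal $f\perp\alpha$ vanishing on a noncentral cell $\ell$ is zero. Write $-\ell=\{Q_1,Q_2,Q_3\}$, and let $\pm Q_0$ be the two remaining points. Let $c_i$ be the value of $f$ on the residual of $OQ_i$, so that $c_0=0$ and $c_1+c_2+c_3=0$. If a point of $-\ell$ lies in the support $J$, its central cell has at most two selected lines. Hence $|J\cap-\ell|\le2$.
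\begin{itemize}
\item If $J\cap-\ell=\varnothing$, the central cells give $c_1=c_2=c_3$. So these values vanish, and $f$ vanishes at $O$. A point $\pm Q_0$ of $J$ would carry at most $12$ selected lines. Thus $f=0$.
\item If $J\cap-\ell=\{Q_1\}$, then $Q_1$ carries at most $2+3+6+6$ selected lines.
\item If $J\cap-\ell=\{Q_1,Q_2\}$, the cell $OQ_0$ has three selected lines, so $J$ contains both or neither of $\pm Q_0$. If both, $Q_1$ carries at most $2+5+5+5$ lines. If neither, both noncentral cells through $Q_3$ other than $-\ell$ are needed to reach $18$. Then all $c_i$ vanish, and $Q_1$ carries at most $2+5+3+3$ lines.
\end{itemize}

So all eight noncentral cells have corank two. They have at least $46$ selected lines, so at least six of them have six. Project onto the plane of normals perpendicular to $\alpha$. By Lemma~\ref{lem:latin}, the symbols at all eight points project to the same nondegenerate triangle, centered at zero. A central cell with three selected lines makes this triangle equal to its negative, which is impossible.

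\subsubsection{Reduction modulo two}
Now suppose no root is a normal. Let $L$ be the lattice generated by $\cF$. The normals in $L^*$ form a primitive sublattice of rank three. They give seven nonzero homomorphisms $\phi:L\to\Z/2$ that vanish on $X$.

For each $\phi$, let $J$ be the set of points at which $\phi$ is nonzero on the roots, and put $u=9-|J|$. Let $e$ count the cells on which $\phi$ vanishes identically. Let $S$ be the sum of $(-1)^{\phi(y)}$ over the $324$ lines of $\cF$. Write $E=\sum_\phi e$.

By orthogonality of characters, all seven $\phi$ vanish on exactly $(324+\sum S)/8$ lines of $\cF$, and on exactly $k=(\sum u-9)/2$ of the $27$ pairs of roots. Reflect the selected lines in these roots. By~\eqref{eq:t} this gives at least $10k$ unselected lines of the common kernel. Each is counted at most three times, by Lemma~\ref{lem:cells}(i). Hence $324+\sum S\ge8\cdot58+26k$, or
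\begin{equation}\label{eq:char}
\sum_\phi(S-13u+18e)\ge23+18E .
\end{equation}

To compute $S$, use $\phi(y)=\phi(3y)$. A cell with residual $\psi$ that meets $J$ in $0,1,2,3$ points contributes $27,-9,3,-1$ times the sign $(-1)^{\phi(3\psi)}$. The four parallel classes thus carry signs with product $+1$, and $e$ counts the cells of positive sign that miss $J$. Table~\ref{tab:char} lists the four class sums before the signs are applied. It shows that $S-13u+18e\le12$ with five exceptions.

\begin{table}[ht]
\centering\small
\caption{Class sums, and the largest value of $S-13u+18e$ outside the five exceptions.}\label{tab:char}
\begin{tabular}{lrrrr}\toprule
Set&Sums if $J$ is the set&Maximum&Sums if $J$ is its complement&Maximum\\\midrule
empty&$81,81,81,81$&$-9$&$-3,-3,-3,-3$&$12$\\
point&$45,45,45,45$&$-32$&$1,1,1,1$&$-9$\\
two points&$57,9,9,9$&$11$&$-11,5,5,5$&$-10$\\
line&$53,-27,-27,-27$&$-50$&$25,9,9,9$&$-5$\\
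triangle&$21,21,21,-27$&$12$&$-7,-7,-7,9$&$-23$\\
line and point&$17,-15,-15,-15$&$-15$&$29,-3,-3,-3$&$-2$\\
quadrangle&$33,33,-15,-15$&$7$&$-19,-19,-3,-3$&$-8$\\\bottomrule
\end{tabular}
\end{table}

In each exception, $\phi$ is induced by a vector $\nu\in L^*$ of norm at most four, with symbols chosen to match $\phi$ at the points of $J$. Since $\nu/2$ is integral, Lemma~\ref{lem:integral} makes $\nu$ a normal.
\begin{enumerate}
\item $J$ is a point and all signs are positive. Then $\nu$ is a root, contrary to our assumption.
\item $|J|=2$ and all signs are positive. Then $\nu$ is a sum of two orthogonal roots, contrary to Lemma~\ref{lem:square}.
\item $J$ is the complement of a line and all signs are positive. Then $J$ is a hexad and $\nu\in P$ has norm four, again contrary to Lemma~\ref{lem:square}.
\item $J$ is a line and $S=80$. Then $\nu=y\mp z_i$, with $y$ in that cell and $(y,\pm z_i)=1/2$. The vector $y-\frac23\nu$ is half-integral of norm $7/6$, contrary to Lemma~\ref{lem:half}.
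\item $J$ is a quadrangle and $S=96$, so that $S-13u+18e=67$. The $54$ quadrangles are the traces of the $54$ hexads containing exactly two of the three marked components. Here $\nu=x-\frac12(r_i+r_j)$, where $x\in P$ has norm four, lies on that hexad and pairs to one with $r_i$ and $r_j$. Thus $\nu^2=3$, and $\nu$ pairs to $\pm1/2$ with $z_i$ and $z_j$.
\end{enumerate}

Let $p$ of the seven homomorphisms be of the last kind. Then~\eqref{eq:char} gives $84+55p\ge23+18E$.

On a cell of corank $\rho$, at least $2^{3-\rho}-1$ of the $\phi$ vanish. Lemma~\ref{lem:latin} therefore gives $58\le48+E+E'$, where $E'\le E$ counts the cells of corank two with six selected lines. A quadrangle normal must vanish on each such cell, since its support contains no line. So $E'\le2$ if $p=1$, and $E'=0$ if $p\ge2$. For $p=0,1,2$ we obtain $E\ge5,8,10$, and each contradicts the preceding inequality.

Suppose finally that there are three quadrangle normals. Their pairings lie in $\frac12\Z$. A pairing of absolute value $1,\frac32,\frac52$ gives a normal of norm $4,9,1$, and absolute value two gives a normal root. So their Gram matrix has eigenvalues at most four. The projections of $z_1,z_2,z_3$ onto their span therefore have total norm $\delta\ge\frac14\cdot\frac64=\frac38$. Subtract these projections. Then $T_1=\frac92-\delta$ and $T_2\le\frac{27}4-3\delta+\delta^2$, so~\eqref{eq:trace} gives
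\[
(9+10\delta)^2\le\tfrac95\bigl(\tfrac{405}4-45\delta+17\delta^2\bigr).
\]
This fails for $\delta\ge3/8$, and row 2 is excluded.

\subsection{The type \texorpdfstring{$A_1^{24}$}{A1 (24 copies)}}\label{sec:binary}
\begin{proposition}\label{prop:binary}
Row 1 does not occur for $d=18$, $19$ or $20$.
\end{proposition}
\begin{proof}
The $21$ remaining coordinates form $PG(2,4)$. We call its lines \emph{blocks}. After scaling by $\sqrt2$, a cell consists of the sign vectors on a block. Orient its $m$ selected vectors to have an even number of minus signs. Their Gram matrix is then $4I+\mathbf1\mathbf1^{\mathsf T}$, so they are independent. Call the block \emph{empty} if $m=0$.

The blocks span a binary code $\mathcal C$ of dimension ten. Its nonzero words of weight less than nine are the blocks and the sums of two blocks. The nonzero words of $\mathcal C^\perp$ have weights $6,8,\dots,16$, and they miss $6,3,1,0,0,1$ blocks respectively. Those of weights $6$, $8$ and $16$ are the hyperovals, the sums of two blocks and the complements of blocks. These are standard properties of the Golay code \cite[Chapter~11]{CS}.

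Reduce the normals in $\Z^{21}$ modulo two. This gives a code of dimension $21-d$. The blocks meeting one of its words oddly are empty, and they form a word of the code $\mathcal C$ of the dual plane.

Suppose such a set has at least eight blocks. If it is a sum of two pencils, their common block is also empty, by~\eqref{eq:t}. So at least nine blocks are empty. Then $d=18$, and at least ten blocks have $m=5$. These miss the supports of all normals. But the supports cover at least three points, and at most nine blocks miss three given points.

Hence the only nonempty set of this kind, if there is one, is a single pencil. Let $\mathcal D$ be the subcode lying in $\mathcal C^\perp$. Its dimension is $k=20-d$ if the pencil occurs, and $k=21-d$ otherwise.

For a block, let $j$ be the dimension of the restriction of $\mathcal D$, and let $z$ count its points outside the support of $\mathcal D$. The number of nonzero words missing the block is $e=2^{k-j}-1$. We have
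\begin{equation}\label{eq:block}
m\le5-j\le5-k+e,\qquad\text{and}\qquad m\le4-j\quad\text{if }j\ge2,\ z\ge1 .
\end{equation}
Indeed, the restriction lies in the reduction of the lattice of rank $5-m$ orthogonal to the selected vectors. For $m=2,3$ these vectors may be taken among $(1,1,1,1,1)$, $(-1,-1,1,1,1)$ and $(-1,1,-1,1,1)$. The lattice then contains $(1,-1,-1,1,0)$ and $(0,0,0,1,-1)$, so its reduction has full support.

\emph{The case $k\le1$.} Here~\eqref{eq:block} gives $n\le80$ or $n\le84+6$ for $d=20$, and $n\le64+6$ for $d=19$.

\emph{The case $k=2$.} Either $d=19$, or $d=18$ and a pencil is empty. Both require $\sum e\ge10$, so $\mathcal D$ contains a hyperoval. If it contains only one, the weights are $6,8,10$, because a hyperoval meets a sum of two blocks evenly. Then equality must hold throughout. But at least six blocks outside the pencil have $j=2$, and at most two blocks have $z=0$.

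If $\mathcal D$ contains two hyperovals, they share $i\le3$ points. They have $9+i$ common secants, of which $\binom i2$ have $j=1$, and $i$ blocks miss both. The bounds~\eqref{eq:block} sum to $66+i(i-2)\le69$. An empty pencil removes at least $10$ from this sum. If $i=3$, all three words are hyperovals. The center of the pencil then lies on two blocks missing one of them, so at least $14$ is removed. Thus $n\le56$ when $d=18$.

\emph{The case $k=3$.} Here $d=18$. By~\eqref{eq:block}, every block has $m\le2+e-z/3$. For an empty block we may replace $e$ by $-1/3$. The support of $\mathcal D$ has size $\frac14\sum|D|$, where $D$ runs over the seven nonzero words. Summing over the blocks gives
\begin{equation}\label{eq:score}
16+\tfrac13\#\{\text{empty blocks}\}\le\sum_D\Bigl(\#\{\text{nonempty blocks missing }D\}+\tfrac5{12}(|D|-12)\Bigr).
\end{equation}
For $|D|=6,8,\dots,16$ the summand is at most $\frac72,\frac43,\frac16,0,\frac56,\frac83$. If one word has weight $16$, adding it arranges the other six in pairs with weights summing to $16$, $20$ or $24$. The right side is then at most $\frac83+3\cdot\frac{13}3<16$. So there is no such word.

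Suppose at most one of the six blocks missing a hyperoval $D\in\mathcal D$ is empty. Write a normal reducing to $D$ as $\mathbf1_D+2v$. Then $v$ has even sum on five of these blocks, and hence on all six, as they cover each point outside $D$ twice. They span a code of dimension five, whose dual is $\mathcal C^\perp+\F_2^D$ by counting dimensions. So some sign vector on $D$ pairs with all selected sign vectors in multiples of four. In the original scale it has norm three, and it is a normal by Lemma~\ref{lem:integral}.

Two such normals cannot have pairing $\pm1$ or $\pm\frac32$, by Lemma~\ref{lem:square}. Any four would therefore have a strictly diagonally dominant Gram matrix, so there are at most three. If $\mathcal D$ has no other hyperoval, the right side of~\eqref{eq:score} is at most $\frac{21}2+4\cdot\frac43<16$. Otherwise at least two blocks are empty, and the right side is at most $\frac{21}2+4\cdot\frac32<16+\frac23$.
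\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:18}]
A system of $58$ lines has a split host by Lemma~\ref{lem:host}. Table~\ref{tab:split} excludes rows 7--10, and Sections~\ref{sec:one}--\ref{sec:binary} exclude the others. The construction in~\cite{GSY2} attains $57$.
\end{proof}

\section{Dimension nineteen}\label{sec:19}
\subsection{Statement and hosts that are not split}
\begin{theorem}\label{thm:19}
$N(19)=72$.
\end{theorem}

\begin{proposition}\label{prop:nonsplit}
Let $d\ge19$, and consider a host that has roots and is not split. Put $a=|\Sigma|$, and assume $a\ge1$ if $d=19$. Then either $P=A_1^{24}$ and $a\le1$, or $d=19$, $P=A_2^{12}$ and $a=2$.
\end{proposition}
\begin{proof}
Distinct roots of $\Sigma$ have pairing one, so they span a root system $A_a$ with $a\le5$. Let $w'$ be the projection of $w$ off this span. It has norm $6-4a/(a+1)$ and is perpendicular to $V$.

We claim that $w'$ vanishes on the component containing $\Sigma$. Let $\Sigma=\{r\}$. If $(\alpha,r)=1$, the roots $\alpha$ and $r-\alpha$ both pair to one with $w$. Together with $r$ these roots span the component, which proves the claim.

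Let $a\ge2$. If the component were larger than $A_a$, it would have a root $\alpha$ outside this span and not orthogonal to some $r\in\Sigma$. Then $(\alpha,w)$ is odd, since neither $\pm\alpha$ nor $r\pm\alpha$ lies in $\Sigma$. Projecting $\alpha$ off $A_a$ leaves norm at most $4/3$, contrary to Lemma~\ref{lem:half}. So the component is $A_a$, and $h=a+1$.

Let $\Omega$ be the set of roots in the other components with $(\alpha,w)=1$. Their sum is $hw'$, so $|\Omega|=hw'^2$. Distinct members have pairing $0$ or $1$, so each has pairing $1$ with exactly $h-2$ others. Their projections off $w'$ are half-integral, with
\[
q=hw'^2,\qquad T_1=2q-h,\qquad T_2=q(h+2)-h^2 .
\]
If $a=1$, add the $2h-4$ satellites of $r$. The terms of~\eqref{eq:trace} are as follows.
\[
\begin{array}{c|c|c|c|c}
a&(q,T_1,T_2)&d&dq-10T_1&dT_2-T_1^2\\\hline
0&(6h,\ 11h,\ 5h^2+12h)&20&10h&240h-21h^2\\
1&(6h-4,\ 10h-6,\ 4h^2+12h-12)&19&14h-16&-24h^2+348h-264\\
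&&20&20h-20&-20h^2+360h-276\\
\ge2&(2h+4,\ 3h+8,\ h^2+8h+8)&19&8h-4&10h^2+104h+88\\
&&20&10h&11h^2+112h+96
\end{array}
\]
The inequality fails for every $h\ge3$, except for $h=3$ in the fourth row.
\end{proof}

\subsection{The two Golay cases}
\begin{lemma}\label{lem:octad}
The case $P=A_1^{24}$, $a=1$ does not occur for $d=19$ or $20$.
\end{lemma}
\begin{proof}
Up to signs, $\sqrt2w$ has one entry $2$ and entries $1$ on an octad $O$. Each $x$ lies on an octad that contains the first coordinate and meets $O$ in four points. The traces of these octads on the other fifteen coordinates are the $35$ triples of $PG(3,2)$. Each triple carries one cell $[2]^3$, with at most four selected lines. The residuals have norm one and lie in the seven-dimensional sum-zero space on $O$.

Call a point active if some selected vector is nonzero there. By~\eqref{eq:t} at most $3n/t<d-5$ points are active. Deleting two or three points leaves at most $22$ or $17$ triples, which is too few for $91$ or $73$ lines respectively. So exactly $d-6$ points are active. There is therefore a nonzero normal $f$ supported on $O$ and the active points.

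If $f$ vanished at all active points, the residuals would span at most six dimensions. The two diagonal blocks of $F$ would give $\tr F^2\ge n^2/6+(3n/2)^2/(d-6)$, which is false. So $f$ is nonzero at an active point.

This point lies on at most six active triples. A triple meeting the support of $f$ has at most three selected lines, and at most two unless it lies inside the support. For $d=20$ this contradicts $t=19$. For $d=19$, at least four triples through the point lie inside the support, which therefore contains at least nine of the thirteen active points. At most one of the $22$ triples misses it, and $n\le21\cdot3+4$.
\end{proof}

\begin{lemma}\label{lem:hexad}
The case $P=A_2^{12}$, $a=2$ does not occur for $d=19$.
\end{lemma}
\begin{proof}
The vector $w$ lies on a hexad $H$. It has norm $8/3$ on the component of $\Sigma$, where $x=w/2$, and norm $2/3$ on the other five. These five contribute $5/3$ to $(x,w)$. So either $x$ lies on $H$, which gives one cell $[2]^5$, or its hexad meets $H$ in four points, which gives a cell $[2][3][3]$.

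A pair of points outside $H$ lies in at most two hexads of the second kind through the component of $\Sigma$. They are interchanged by $x\mapsto w-x$. So each pair carries at most one cell, with at most six selected lines.

At a point outside $H$, the projection of $V$ cannot have rank one, since a single symbol allows only $5\cdot2<16$ lines. Rank two requires $25$ lines, and $6\cdot25>2\cdot73$. Hence one of the six points is unused, and $n\le\binom52\cdot6+5=65$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:19}]
A system of $73$ lines has a host with $\Sigma\ne\varnothing$. If it is split, Proposition~\ref{prop:split} leaves rows 1 and 3, which are excluded by Proposition~\ref{prop:binary} and Lemma~\ref{lem:A3}. Otherwise apply Proposition~\ref{prop:nonsplit} and Lemmas~\ref{lem:octad} and~\ref{lem:hexad}. Asche's system attains $72$.
\end{proof}

\section{Dimension twenty}\label{sec:20}
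\subsection{Statement and hosts with roots}
\begin{theorem}\label{thm:20}
$N(20)=90$.
\end{theorem}

\begin{lemma}\label{lem:rootless}
A host of $91$ lines in $\R^{20}$ has no roots.
\end{lemma}
\begin{proof}
Propositions~\ref{prop:split} and~\ref{prop:binary} exclude split hosts. By Proposition~\ref{prop:nonsplit} and Lemma~\ref{lem:octad}, only $P=A_1^{24}$ with $\Sigma=\varnothing$ remains. Here $w$ lies on a dodecad, and each $x$ lies on an octad meeting it in six points. Since distinct octads share at most four points, a pair of outside points carries at most one cell $[2]^2$, with at most two selected lines. By~\eqref{eq:t}, at most $2\cdot91/19<10$ outside points are used. Hence $n\le2\binom92=72$.
\end{proof}

\subsection{The Leech lattice}
The host is therefore the Leech lattice $\Lambda$. Every class of $\Lambda/2\Lambda$ contains a vector of norm at most eight, and $\cF$ consists of $276$ equiangular lines in $w^\perp$ \cite[Chapter~10]{CS}. Their vectors form a spherical $5$-design~\cite{DGS}. For $p\perp w$, summing over the $276$ lines gives
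\[
\sum(p,y)^2=30p^2,\qquad\sum(p,y)^4=9(p^2)^2 .
\]
For an integer $k$, the number $k^2(4-k^2)/3$ is at most one if $k$ is odd and at most zero if $k$ is even. So if all $(p,y)$ are integers, at least $40p^2-3(p^2)^2$ of them are odd.

\begin{proof}[Proof of Theorem~\ref{thm:20}]
The normals in $\Lambda$ form a primitive sublattice of rank three, and they give seven nonzero classes modulo $2\Lambda$. The \emph{weight} of the class of $\phi$ is the number of lines of $\cF$ for which $(\phi,w/2+y)$ is odd. No selected line is counted, and each of the other $185$ is counted by at most four classes. So the seven weights sum to at most $740$.

None of these classes contains a vector $\phi$ of norm eight. Otherwise $\phi/2$ and the $w/2\pm y$ with $y\in X$ would generate an even lattice with a root, contrary to Lemmas~\ref{lem:extension} and~\ref{lem:rootless}.

Choose in each class a vector $\phi$ of norm four or six with $(\phi,w)=2j\ge0$, and put $p=\phi-jw/3$. If $j$ were odd, $p/2$ would be half-integral of norm at most $4/3$. So $j$ is even, $p/2$ is integral of norm at most $3/2$, and $p$ is a normal by Lemma~\ref{lem:integral}. Since $w-\phi$ is not a root, the possibilities are
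\[
\begin{array}{c|ccc}
(\phi^2,j)&(6,2)&(4,0)&(6,0)\\\hline
p^2&10/3&4&6\\
\text{weight at least}&100&112&132
\end{array}
\]
At least four classes are of the first kind, because $300+4\cdot112>740$.

Let $\phi_1,\phi_2$ be of this kind, with pairing $s$. The nonzero vectors $w-\phi_1-\phi_2$ and $\phi_1-\phi_2$ have norms $2+2s$ and $12-2s$, and the latter norm is not eight. So $s\in\{1,3,4\}$. For $s=3$ or $4$, the sum of the two classes has weight at least $132$ or $112$. For $s=1$ it contains $\phi_3=2w-\phi_1-\phi_2$, which is again of the first kind.

If $s=1$ occurs, a fourth vector of the first kind has pairings with $\phi_1,\phi_2,\phi_3$ that sum to eight. They are $1,3,4$, so the total weight is at least $500+132+112>740$.

Otherwise take four vectors of the first kind. If all their pairings were $4$, the Gram matrix of the four normals $p$ would be $2I+\frac43\mathbf1\mathbf1^{\mathsf T}$. This is impossible in dimension three, so we may assume $(\phi_1,\phi_2)=3$. The three classes $\phi_1+\phi_i$ then have total weight at least $132+2\cdot112$, and the other four at least $400$. This again exceeds $740$.

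Hence $N(20)\le90$, and Taylor's system attains the bound.
\end{proof}

Theorems~\ref{thm:18}, \ref{thm:19} and~\ref{thm:20}, together with Section~\ref{sec:angle}, prove Theorem~\ref{thm:main}.

\section*{Statements and Declarations}
\paragraph{Data and code availability.} No computation was run for this paper, so there are no data or code.

\section*{AI methodology}
The argument and the text were produced by Claude, an AI system made by Anthropic. They have not been independently refereed.

\end{document}
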